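\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\SNR}{\mathrm{SNR}}
\newcommand{\SDR}{\mathrm{SDR}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\mmse}{mmse}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Optimal Robust Matching of Colored Sources to Colored Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Many encoders send a Gaussian source over a Gaussian channel at Shannon's optimum $R(D)=C$, but they differ in how much they gain when the noise is weaker than planned. We find the largest possible gain in closed form, for colored sources and channels of any bandwidths (BW) and for any design signal-to-noise ratio (SNR). A single encoder attains it at all higher SNRs simultaneously. This encoder uses a digital index to select the subspace that carries its analog signal, and it improves on earlier schemes already for white BW expansion and compression. The converse shows that an encoder which is optimal at the design SNR must be asymptotically affine, conditionally on the receiver's observation. It proves the distortion-slope conjecture of Kochman and Zamir. For white BW expansion we determine both corner points of the two-receiver distortion region. The boundary between them remains open, and we show that a nonlinear analog map can beat the natural Gaussian candidate.
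\end{abstract}

\textbf{keywords:} joint source/channel coding, unknown SNR, broadcast channel, bandwidth expansion/compression, hybrid digital-analog coding, MMSE estimation, majorization.

\section{Introduction}

A digital system that is optimal for one noise level gains nothing when the channel improves. Uncoded transmission is optimal at every noise level, provided that the source and channel are white and have the same BW \cite{Goblick}. For other spectra, optimality at a design SNR generally requires coding. How much of the analog improvement can such an encoder keep?

Kochman and Zamir \cite{KZ} showed that their Analog Matching (AM) scheme achieves $R(D)=C$ for any pair of spectra, and that for equal BW it loses nothing at higher SNRs in the limit of high design SNR. They also conjectured that, under any encoder which is optimal at one SNR, the distortion falls at most inversely with the SNR, and has slope zero on a logarithmic scale under BW compression.

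Previous work on this question, and on the equivalent broadcast problem, mainly uses hybrid digital-analog (HDA) schemes \cite{SVZ,MP,RFZ,PPR}; see \cite{TS,KT} for variants that also serve lower SNRs. For white BW expansion, Reznic, Feder and Zamir \cite{RFZ} gave an outer bound, extended in \cite{TDS}, which does not meet these schemes at finite SNR. Under BW compression that bound reduces to the point-to-point bound \cite{YLL}. The broadcast problem is still listed as open in \cite{CBG}.

In this work we answer the question exactly, for all bounded spectra, all design SNRs and all higher actual SNRs. For a white source with $\rho\ge1$ uses of a white channel per sample, the best signal-to-distortion ratio (SDR) of an encoder that is optimal at $\SNR_0$ is
\[
\SDR=(1+\SNR_0)^\rho\,\frac{1+\rho\,\SNR}{1+\rho\,\SNR_0},\qquad \SNR\ge\SNR_0 .
\]
The HDA schemes achieve this expression with the two factors $\rho$ in the fraction replaced by $1$. Table~\ref{tab} shows that both the inner and the outer bounds have to move.

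\begin{table}[h]
\centering
\begin{tabular}{|c||c|c|c|c|}
\hline
Setting & AM \cite{KZ} & HDA \cite{MP,RFZ,PPR} & Optimum (this work) & Earlier upper bound\\
\hline\hline
$\rho=2$, $\SNR_0=1$ & 17.5 & 22 & 28 & 31\\
\hline
$\rho=1/2$, $\SNR_0=3$ & 3.26 & 3.38 & 3.50 & 5.57\\
\hline
\end{tabular}
\caption{SDR at $\SNR=10\,\SNR_0$ of encoders that are optimal at $\SNR_0$ (linear scale).}
\label{tab}
\end{table}

The scheme concentrates its analog power in a subspace. A fixed subspace would waste capacity, but a subspace selected by the digital index does not, since the selection carries information, as in noncoherent signaling \cite{ZT}. The same device is applied to the source.

The converse gives the receiver an auxiliary noisy copy of the source, an idea of Ozarow \cite{Ozarow} that is also used in \cite{RFZ}. In place of the entropy-power inequality, we follow the posterior covariance as both SNRs vary. This is the viewpoint of stochastic localization \cite{Eldan} and of side-channel perturbations in Bayesian inference \cite{Barbier}; for the estimation error of channel codes see \cite{BS}. The last step uses the variational form of the Helffer--Sj\"ostrand variance formula \cite{HS}.

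Section~\ref{sec:prel} gives the model and the tools. Section~\ref{sec:main} states and proves the main theorem, Section~\ref{sec:bc} treats broadcasting with BW expansion, and Section~\ref{sec:conc} lists what is left open. The lemmas are proved in the appendix.

\section{Formulation and Preliminaries}\label{sec:prel}

Logarithms are natural, and $\|\cdot\|$ is the Euclidean or Frobenius norm. The nuclear norm is $\|\cdot\|_1$. A matrix is \emph{bounded} if its operator norm is at most a constant independent of the block length. We write $\mmse$ for the minimum mean squared error summed over coordinates, and $o_P$ for ``little $o$ in probability''.

\subsection{Problem Formulation}

The source is zero-mean stationary Gaussian with spectrum $S_S(f)$, $|f|\le 1/2$. The additive Gaussian channel noise has spectrum $S_Z(f)/\gamma$, where $\gamma=1$ is the design condition. We assume that $S_S$ and $1/S_Z$ are bounded and not almost everywhere zero. Their supports have measures $B_S$ and $B_C$, and $\rho=B_C/B_S$.

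An encoder maps $N$ source samples to $N$ channel inputs $X$ with $\E\|X\|^2\le NP$. It may be randomized, and it does not know $\gamma$. After noise whitening the receiver has $\sqrt\gamma\,T^{1/2}X+Z$, where $T$ is the $N\times N$ Toeplitz matrix with symbol $1/S_Z$ and $Z$ is standard Gaussian. In the respective eigenbases the source has independent components $S_i\sim\mathcal N(0,\sigma_i)$, and the channel is
\[
Y_\gamma=\sqrt\gamma\,x+Z,\qquad x_j=\sqrt{h_j}\,X_j .
\]
The receiver knows $\gamma$, so the distortion is $D_N(\gamma)=\mmse(S|Y_\gamma)/N$.

By Szeg\H{o}'s theorem the $\sigma_i$ and $h_j$ are bounded, and their empirical laws converge to the laws of $S_S(f)$ and $1/S_Z(f)$ for uniform $f$. We use nothing else about them. The results therefore also cover parallel sources and channels, and $k$ white source samples sent in $\rho k$ uses of a white channel.

\subsection{Water-Filling Solutions and the Matched Profile}

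Let $C$ be the capacity at $\gamma=1$, let $R(D^{opt})=C$, and let $\theta_S,\theta_C$ be the corresponding source and channel water levels. Define
\[
a(f)=\Bigl(\frac{S_S(f)}{\theta_S}-1\Bigr)^+,\qquad b(f)=\Bigl(\frac{\theta_C}{S_Z(f)}-1\Bigr)^+ .
\]
Then $\int\log(1+a)\,df=\int\log(1+b)\,df=2C$, $D^{opt}=\int\min(S_S,\theta_S)\,df$ and $P=\int(\theta_C-S_Z)^+df$. The finite-block versions are $a_i=(\sigma_i/\theta_S-1)^+$ and $b_j=(\theta_Ch_j-1)^+$.

For $\tau\ge0$ put
\[
F_a(\tau)=\int\min(a(f),\tau)\,df,\qquad F_b(\tau)=\int\min(b(f),\tau)\,df .
\]
The function $F=\min(F_a,F_b)$ is concave and eventually constant, with $F(0)=0$ and slope at most one. Hence $F(\tau)=\int\min(g(f),\tau)\,df$ for a bounded function $g\ge0$, namely any function with $|\{g>\tau\}|=F'(\tau+)$. We call $g$ the \emph{matched profile}. Finally, for $\gamma\ge1$ let
\begin{equation}\label{psi}
\psi_\gamma(y)=1-\frac{1+y}{1+\gamma y}=\int_0^\infty\frac{2\gamma(\gamma-1)}{(1+\gamma\tau)^3}\min(y,\tau)\,d\tau .
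\end{equation}

\subsection{Random Coding Bounds}

\begin{prop}\label{rc}
(\textbf{Covering and packing} \cite{Cuff,Shannon}) For each $N$ let $(W,v)$ have information density $\imath=\log[p(v|W)/p(v)]$. Draw $M$ independent copies of $W$, and let $v'$ be the output of $p(\cdot|W_m)$ for a uniform index $m$. Fix $\delta>0$.

1. If $\Pr\{\imath>\log M-\delta N\}\to0$, the expected total variation between the law of $v'$ given the codebook and the law of $v$ tends to zero.

2. If $\Pr\{\imath\le\log M+\delta N\}\to0$, then $m$ can be decoded from $v'$ with vanishing average error probability.
\end{prop}

\subsection{Derivatives of the Information and the MMSE}

For random vectors $s,x$ with finite second moments, and independent standard Brownian motions $\mathsf B,\mathsf B'$, let
\[
\cO_{t,u}=(ts+\mathsf B_t,\ ux+\mathsf B'_u),\qquad t,u\ge0 .
\]
This is a sufficient statistic for the two paths up to times $t$ and $u$, and $\cO_{0,\gamma}$ is equivalent to $Y_\gamma$. Let $J(t,u)=I(s,x;\cO_{t,u})$. Let $\Gamma(t,u)$ be the random covariance matrix of $(s,x)$ given $\cO_{t,u}$, with blocks $\Gamma_{ss},\Gamma_{sx},\Gamma_{xs},\Gamma_{xx}$. Put $m_s=\E\tr\Gamma_{ss}$ and $m_x=\E\tr\Gamma_{xx}$.

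\begin{prop}\label{der}
(\textbf{Derivative identities} \cite{GSV,PP}) In the integrated sense,
\begin{gather*}
\partial_tJ=m_s/2,\qquad \partial_uJ=m_x/2,\\
\partial_tm_s=-\E\|\Gamma_{ss}\|^2,\qquad\partial_um_s=-\E\|\Gamma_{sx}\|^2,\qquad\partial_um_x=-\E\|\Gamma_{xx}\|^2 .
\end{gather*}
\end{prop}

\section{Optimal Performance for Unknown SNR}\label{sec:main}

\begin{theorem}\label{main}
(\textbf{Optimal robustness}) For $\gamma\ge1$ let
\begin{equation}\label{Dstar}
D^*(\gamma)=D^{opt}-\theta_S\int_0^\infty\frac{2\gamma(\gamma-1)}{(1+\gamma\tau)^3}\min\{F_a(\tau),F_b(\tau)\}\,d\tau .
\end{equation}

1. There is one sequence of encoders with $D_N(\gamma)\to D^*(\gamma)$ for every $\gamma\ge1$.

2. Every sequence of encoders with $D_N(1)\to D^{opt}$ has $\liminf_N D_N(\gamma)\ge D^*(\gamma)$ for every $\gamma\ge1$.
\end{theorem}

By \eqref{psi}, $D^*(\gamma)=D^{opt}-\theta_S\int\psi_\gamma(g(f))\,df$. Thus the best encoder improves as a set of uncoded links with design SNRs $g(f)$ would. We first draw two consequences, and then prove the two parts.

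\subsection{The BW Mismatch Case}

For white spectra, $a=(1+\SNR_0)^\rho-1$ on a band of width $B_S$, and $b=\SNR_0$ on a band of width $\rho B_S$. Thus $F(\tau)/B_S=\min\{\tau,\rho\tau,a,\rho\,\SNR_0\}$, and Bernoulli's inequality gives the following.

\begin{cor}
For a white source and channel, the best SDR at $\gamma\,\SNR_0$, $\gamma\ge1$, of encoders that are optimal at $\SNR_0$ satisfies
\[
\frac1{\SDR}=\frac{1-\min(1,\rho)\,\psi_\gamma(g)}{(1+\SNR_0)^\rho},\qquad
g=\begin{cases}\rho\,\SNR_0,&\rho\ge1,\\[1mm] \bigl[(1+\SNR_0)^\rho-1\bigr]/\rho,&\rho\le1 .\end{cases}
\]
\end{cor}

The HDA schemes of \cite{MP,RFZ,PPR} have the same form with $g=\min(a,b)$. The optimal analog SNR is thus larger by the factor $\max(\rho,1/\rho)$.\footnote{The HDA performance quoted in \cite[Sec.~IV-C]{KZ} corresponds to $g=\SNR_0$ for all $\rho$. For $\rho<1$ this exceeds the optimum. The superposition scheme described in \cite{PPR} has $g=a$ in that case, and this is the value used in Table~\ref{tab}.}

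\subsection{The Distortion Slope}

Let $B_0=|\{g>0\}|=\min(|\{a>0\}|,|\{b>0\}|)$, which is positive. Then
\[
D^*(\gamma)=D_\infty+\theta_S\int_{g>0}\frac{1+g}{1+\gamma g}\,df,\qquad
D_\infty=\int_{a=0}S_S\,df+\theta_S\bigl(|\{a>0\}|-B_0\bigr).
\]
In particular $D^*(\gamma)\ge D_\infty+\theta_SB_0/\gamma$. Also, $D_\infty=0$ holds only if $B_S=|\{a>0\}|\le|\{b>0\}|\le B_C$.

\begin{cor}
Conjecture 1 of \cite{KZ} holds. If $D_N(1)\to D^{opt}$ and $D(\gamma)=\liminf_ND_N(\gamma)$, then the slope $\limsup_{\gamma\to\infty}\log(1/D(\gamma))/\log\gamma$ is at most $1$, and it is $0$ when $\rho<1$.
\end{cor}

The slope is also $0$ for $\rho\ge1$ whenever $D_\infty>0$. So the unit slope in \cite[Cor.~2]{KZ} requires a design SNR at which $D_\infty=0$.

\subsection{Proof of Theorem \ref{main}: The Scheme}\label{scheme}

One random ensemble serves both the source and the channel.

\begin{lemma}\label{rot}
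(\textbf{Rotated ensemble}) Fix $\beta>0$. Let $\zeta\in\mathbb R^d$ consist of independent zero-mean blocks of bounded lengths and fourth moments, with $\E\|\zeta\|^2\le d\beta$. Let $W=(O,c)$, where $O$ is a uniformly random orthogonal matrix and $c\sim\mathcal N(0,(\beta-\E\|\zeta\|^2/d)I)$. Take $O,c,\zeta$ and a standard Gaussian $Z$ independent, and put $v=O(c+\zeta+Z)$. Then $\|v\|^2=d(1+\beta)+o_P(d)$, and the information density of $(W,v)$ is
\[
\tfrac d2\log(1+\beta)-I(\zeta;\zeta+Z)+o_P(d).
\]
\end{lemma}

1. \textbf{Classes.} Fix $\delta>0$. Round $a_i$ and $b_j$ down to $a_i'$ and $b_j'$, by at most $\delta$, using step functions whose jumps avoid the atoms of the limiting laws. Choosing the second grid finer than the first, we can arrange that
\begin{equation}\label{slack}
\lim\frac1N\sum\log(1+a_i')<\lim\frac1N\sum\log(1+b_j')<2C .
\end{equation}
A \emph{class} is the set of source indices, or of channel indices, that share one positive rounded value, its \emph{level}. Classes of size $o(N)$ are discarded at a cost of $o(N)$. Source components outside the classes are estimated by zero, and channel coordinates outside the classes are not used.

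2. \textbf{Analog gains.} Choose $g_1,\dots,g_N\ge0$ such that, for all $\tau$,
\[
\sum\min(g_i,\tau)=\min\Bigl\{\sum\min(a'_i,\tau),\ \sum\min(b'_j,\tau)\Bigr\}.
\]
This is possible because the right side is concave and piecewise linear with integer slopes. The $g_i$ are bounded and take a bounded number of values.

The inequalities $\sum\min(g_i,\tau)\le\sum\min(a_i',\tau)$, $\tau\ge0$, are the weak majorization condition for the existence of a doubly stochastic matrix $\mathsf P$ with $\mathsf Pg\le a'$ \cite{MOA}. The same holds for $b'$. Sum the entries of these matrices by class and by value of $g$, and round the sums down. After resetting $O(1)$ gains to zero, this assigns each positive $g_i$ its own source coordinate and its own channel coordinate, with the mean gain in every class at most the level of the class. All other coordinates get gain zero.

3. \textbf{Quantization.} Scale each $S_i$ in a class to variance $1+a_i'$. In each source class apply Lemma~\ref{rot}, with $\beta$ its level and $\zeta$ Gaussian with the assigned gains as variances. Write $\zeta+Z=(\sqrt{1+g_i}\,\xi_i)_i$, with $\xi$ standard Gaussian. Rescale the source vector of the class to the length of an independent copy of $v$. The result has exactly the law of $v$, and it differs from the source vector by $o_P(N)$ in squared norm.

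Draw $M$ codewords, each holding an independent $W$ for every class, where
\[
\log M=\tfrac14\sum\log(1+a_i')+\tfrac14\sum\log(1+b_j')-\tfrac12\sum\log(1+g_i)+o(N).
\]
The encoder draws an index $m$ with probability proportional to the likelihood $p(v|W_m)$, and computes $\xi$ from $v$ and $W_m$. By \eqref{slack}, Lemma~\ref{rot} and part 1 of Proposition~\ref{rc}, we may assume, up to $o(1)$ in total variation, that $m$ is uniform and $\xi$ is standard Gaussian, independent of each other and of the codebook.

4. \textbf{Transmission.} Draw an independent codebook of $M$ codewords from Lemma~\ref{rot} for the channel classes. In each class send $x=O_m(c_m+\zeta)$, where the coordinate of $\zeta$ assigned to $g_i$ is $\sqrt{g_i}\,\xi_i$. The direction of $x$ is uniform within each class, and $1/h_j\le\theta_C$ there. Hence the energy is $\sum b_j'/h_j+o_P(N)$, which by \eqref{slack} is below $NP$ with probability tending to one. If it is not, send zero.

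5. \textbf{Decoding.} For $\gamma\ge1$ the receiver adds noise to emulate $\gamma=1$, and recovers $m$ by part 2 of Proposition~\ref{rc}. It then undoes the rotation and shift in its original observation, and estimates each $\sqrt{1+g_i}\,\xi_i$ linearly, with error variance $1-\psi_\gamma(g_i)$. The scale factors satisfy $\sigma_i/(1+a_i')\le(1+\delta)\theta_S$. The total squared error is therefore at most
\[
(1+\delta)\Bigl[\sum\min(\sigma_i,\theta_S)-\theta_S\sum\psi_\gamma(g_i)\Bigr]+o_P(N).
\]

Projecting the estimate onto a ball of radius $O(\sqrt N)$ turns this into a bound in expectation. Rounding changes $F$ by at most $\delta$, so by \eqref{psi} the bound per sample tends to $D^*(\gamma)$ as $\delta\to0$. A diagonal choice of $\delta$, of the codebooks and of the encoder's randomness gives one deterministic sequence with $\limsup D_N(\gamma)\le D^*(\gamma)$ for all rational $\gamma\ge1$. Monotonicity of $D_N$ and continuity of $D^*$ extend this to all $\gamma\ge1$. Convergence then follows from part 2. \hfill$\blacksquare$

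\subsection{Proof of Theorem \ref{main}: The Converse}

Assume $D_N(1)\to D^{opt}$ and fix $\gamma>1$. Let $\cI=\{i:\sigma_i>\theta_S\}$, $k=|\cI|$, and $s=(S_i/\sqrt{\theta_S})_{i\in\cI}$, so that $\Var s_i=1+a_i$. Put $R_N=\frac12\sum\log(1+a_i)=NC+o(N)$. We use the notation of Proposition~\ref{der} for $(s,x)$.

\begin{lemma}\label{red}
(\textbf{Reduction to the active band}) We have $m_s(0,1)\le k+o(N)$, $J(0,1)\le R_N+o(N)$, $\sum_j|\E x_j^2-b_j|=o(N)$, and
\begin{equation}\label{gain}
ND_N(\gamma)\ge ND^{opt}-\theta_S\,[k-m_s(0,\gamma)]-o(N).
\end{equation}
\end{lemma}

Two quantities measure the distance from a linear Gaussian model:
\begin{align*}
\Delta(t,u)&=2[J(t,u)-R_N]+(1+t)\,m_s(t,u)-k-k\log(1+t),\\
\nu(t,u)&=\E\tr\bigl(\Gamma_{xx}-\Gamma_{xs}\Gamma_{ss}^{-1}\Gamma_{sx}\bigr).
\end{align*}
The matrix $\Gamma_{ss}$ is almost surely invertible, since $s$ has a conditional density. The quantity $\nu$ is the error of the best affine approximation of $x$ by $s$, with coefficients that depend on $\cO_{t,u}$. The next lemma is the key step.

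\begin{lemma}\label{lin}
(\textbf{Conditional linearity}) There are $t_N\downarrow0$ and $u_N\to1$, with $u_N\le1$, such that $\Delta(t_N,u_N)=o(N)$ and $\nu(t_N,u_N)=o(N)$.
\end{lemma}

Let $A=\Gamma_{xs}\Gamma_{ss}^{-1}$ at $(t_N,u_N)$, and define
\[
\varepsilon=\gamma-u_N,\qquad K=(I+\varepsilon A^TA)^{-1},\qquad
\Gamma^\circ=\begin{pmatrix}K&KA^T\\AK&AKA^T\end{pmatrix}.
\]

\begin{lemma}\label{post}
(\textbf{Posterior covariance}) The matrix $\Gamma^\circ$ is bounded, and $\E\|\Gamma(t_N,\gamma)-\Gamma^\circ\|_1=o(N)$.
\end{lemma}

It remains to limit the singular values of $A$. The matrices $\Lambda_x=\gamma AKA^T$ and $\Lambda_s=\gamma A^TAK$ have the same nonzero eigenvalues, all at most $\gamma/(\gamma-1)$. Also $K=I-(\varepsilon/\gamma)\Lambda_s$. Let $Q_r(\ell)=1+\ell+\dots+\ell^{r-1}$.

\begin{lemma}\label{var}
(\textbf{Variance constraints}) For each fixed $r$ and deterministic coordinate projections $\Pi$,
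\begin{align*}
\E\|\Pi x\|^2&\ge\gamma^{-1}\,\E\tr\Pi\Lambda_xQ_{2r+1}(\Lambda_x)-o(N),\\
\E\|\Pi s\|^2&\ge\E\tr\Pi KQ_{2r+1}(\Lambda_s)-o(N).
\end{align*}
\end{lemma}

Let $\mu_N$ be $1/N$ times the expected counting measure of the eigenvalues of $\Lambda_s$. Pass to a subsequence that attains $\liminf D_N(\gamma)$ and along which $\mu_N\to\mu$ weakly. For any symmetric $G$ and any projection $\Pi$,
\begin{equation}\label{trmin}
\tr\min(G,\tau)\le\tr\Pi G+\tau\tr(I-\Pi),
\end{equation}
because $\min(G,\tau)\preceq G$ and $\min(G,\tau)\preceq\tau I$.

First take $G=\gamma^{-1}\Lambda_xQ_{2r+1}(\Lambda_x)$, with $\Pi$ selecting the coordinates where $b_j\le\tau$. Lemmas~\ref{red} and \ref{var} give
\[
\int\min\{\gamma^{-1}\ell\,Q_{2r+1}(\ell),\tau\}\,d\mu(\ell)\le F_b(\tau).
\]
Letting $r\to\infty$ gives $\tau\mu([1,\infty))\le F_b(\tau)$ for all $\tau$. Since $F_b$ is bounded, $\mu$ is carried by $[0,1)$. With $y(\ell)=\ell/[\gamma(1-\ell)]$ we obtain $\int\min(y,\tau)\,d\mu\le F_b(\tau)$.

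Next take $G=KQ_{2r+1}(\Lambda_s)-I$ in \eqref{trmin}, with $\Pi$ selecting the coordinates where $a_i\le\tau$. The eigenvalue of $G$ that corresponds to $\ell$ is $(1-\varepsilon\ell/\gamma)Q_{2r+1}(\ell)-1\ge-1$. For $\ell<1$ it tends to $y(\ell)$ as $N\to\infty$ and then $r\to\infty$. By Lemma~\ref{var} and bounded convergence, $\int\min(y,\tau)\,d\mu\le F_a(\tau)$.

Finally, side information cannot increase the MMSE, so Lemma~\ref{post} gives
\[
k-m_s(0,\gamma)\le\E\tr(I-K)+o(N)=N\int\frac{\gamma-1}{\gamma}\,\ell\,d\mu+o(N).
\]
The integrand equals $\psi_\gamma(y(\ell))$. By \eqref{psi} and the two constraints, its integral is at most the integral in \eqref{Dstar}. Now \eqref{gain} completes the proof. \hfill$\blacksquare$

\section{Broadcasting with BW Expansion}\label{sec:bc}

Consider $k$ unit-variance white source samples, sent in $n=\rho k$ uses of a white channel with $\rho>1$. Two receivers have SNRs $\SNR_0<\SNR_1$ and distortions $D_0,D_1$. Theorem~\ref{main} gives the corner of the distortion region where the weak receiver is optimal. We now find the other corner and connect the two.

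\begin{theorem}\label{bc}
(\textbf{Two receivers}) For $0\le q\le1$ let $p=\rho-(\rho-1)q$.

1. The following pair is achievable:
\begin{equation}\label{curve}
D_0=\frac{(1+q\,\SNR_0)^{\rho-1}}{(1+\SNR_0)^\rho},\qquad
D_1=\frac{D_0\,(1+p\,\SNR_0)}{(1+p\,\SNR_1)(1+q\,\SNR_1)^{\rho-1}} .
\end{equation}

2. Both ends of this curve are optimal. At $q=0$, $D_1$ is the least possible given $D_0=(1+\SNR_0)^{-\rho}$. At $q=1$, $D_0=1/(1+\SNR_0)$ is the least possible given $D_1=(1+\SNR_1)^{-\rho}$.

3. For $\SNR_0=3/\rho$, $\SNR_1=9/(2\rho)$ and all large $\rho$, some achievable pair is strictly better than a point of the curve.
\end{theorem}

The inner bound of \cite{RFZ} is \eqref{curve} with $p=1$, so part 1 improves it for every $q<1$. The point $q=1$ is achieved by the systematic scheme of \cite{SVZ}. Its optimality rests on the following lemma.

\begin{lemma}\label{low}
(\textbf{Below the design SNR}) Let $s$ be standard Gaussian in $\mathbb R^k$, and let $x\in\mathbb R^n$ satisfy $\E\|x\|^2\le n\beta$ and $I(x;Y_1)\ge\frac n2\log(1+\beta)-o(k)$. Then $\mmse(s|Y_\gamma)\ge k/(1+\gamma\beta)-o(k)$ for each $\gamma<1$.
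\end{lemma}

\textbf{Proof of Theorem \ref{bc}:} For part 1, apply Lemma~\ref{rot} to the channel with $\beta=\SNR_0$. Let $\zeta$ have variance $p\,\SNR_0$ on $k$ coordinates and $q\,\SNR_0$ on the others. Both receivers can decode an index at any rate per source sample below $r_0$, where
\[
2r_0=\rho\log(1+\SNR_0)-\log(1+p\,\SNR_0)-(\rho-1)\log(1+q\,\SNR_0).
\]
Step 3 of Section~\ref{scheme}, with zero gains, uses this index to leave a white Gaussian residual of variance arbitrarily close to $e^{-2r_0}$. Let $\xi$ be the normalized residual, and send it uncoded on the first $k$ coordinates.

On the other coordinates send a word from a random Gaussian codebook, at rate just below $\frac{\rho-1}2\log(1+q\,\SNR_1)$. It carries a Wyner--Ziv description of $\xi$ \cite{Wyner}, with the strong receiver's analog output as side information. Averaged over that codebook, the word is Gaussian and independent of $\xi$, as Lemma~\ref{rot} requires. The normalized errors are $1/(1+p\,\SNR_0)$ and $1/[(1+p\,\SNR_1)(1+q\,\SNR_1)^{\rho-1}]$, which gives \eqref{curve}.

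In part 2, the case $q=0$ is Theorem~\ref{main}. If $D_1$ is optimal, the rate-distortion bound gives the hypothesis of Lemma~\ref{low} with $\beta=\SNR_1$. This settles $q=1$.

For part 3 put $L_i=-\log D_i$. As $\rho\to\infty$, the curve tends uniformly to
\[
L_1=L_0+\tfrac32(3-L_0)+\log\frac{1+3L_0/2}{1+L_0},
\]
which passes through $(2,\frac72+\log\frac43)$ with slope $-\frac{11}{24}$. Modify the scheme by sending each $\xi_i$ on two coordinates, as $(\sqrt2\,\xi_i,\sqrt\epsilon\,(\xi_i^2-1))$. The remaining energy, $1-2\epsilon$ per sample, is spread over the other $(\rho-2)k$ coordinates for the refinement. Let $I_0,I_1$ be the information about $\xi_i$ that the two analog coordinates give the two receivers. By Lemma~\ref{rot}, twice the index rate tends to $2+2\epsilon-2I_0$. Twice the refinement rate tends to $\frac32(1-2\epsilon)$. We use the Wyner--Ziv code whose test channel adds Gaussian noise to $\xi_i$. Its rate is the conditional mutual information given the side information, and its distortion is the MMSE given both.

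Suppose that linear observations leave $\xi_i$ with posterior variance $v$. Then $\E\Var(\xi_i^2|\cdot)=4v-2v^2$ and $\E\Cov(\xi_i,\xi_i^2|\cdot)^2=4v^2(1-v)$. By Proposition~\ref{der}, observing $\xi_i^2$ at a small SNR $\epsilon'$ raises $2I$ by $(4v-2v^2)\epsilon'$, and raises $2I+\log\mmse$ from $0$ to $2v^2\epsilon'$, up to $o(\epsilon')$. At the weak receiver $\epsilon'=\epsilon$ and $v=1/3$. At the strong one $\epsilon'=3\epsilon/2$, with $v=1/4$ before refinement and $v=e^{-3/2}/4+o(1)$ after it. Hence, in the limit of large $\rho$,
\begin{align*}
L_0&=2+2\epsilon-\tfrac29\epsilon+o(\epsilon)=2+\tfrac{16}9\epsilon+o(\epsilon),\\
L_1&=2+2\epsilon-2I_0+2I_1+\tfrac32(1-2\epsilon)-\tfrac3{16}e^{-3}\epsilon+o(\epsilon)\\
&=\tfrac72+\log\tfrac43-\bigl(\tfrac{115}{144}+\tfrac3{16}e^{-3}\bigr)\epsilon+o(\epsilon).
\end{align*}
Along the curve, the same increase of $L_0$ lowers $L_1$ by $\frac{22}{27}\epsilon+o(\epsilon)$. Since $\frac{115}{144}+\frac3{16}e^{-3}<0.81<\frac{22}{27}$, it suffices to fix a small $\epsilon$ and then take $\rho$ large. \hfill$\blacksquare$

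\section{Conclusion}\label{sec:conc}

The best improvement available to an encoder that is optimal at its design SNR depends on the two water-filling solutions through $\min(F_a,F_b)$, and one encoder attains it at all higher SNRs.

We have not determined the whole two-receiver region. When neither receiver is optimal, conditional linearity is no longer forced, and part 3 of Theorem~\ref{bc} shows that nonlinear analog maps can then help. Below the design SNR we have the exact answer only for white BW expansion. We have also not treated noise spectra that change in shape as well as in level. Finally, our scheme relies on long blocks and random rotations, and does not share the low-complexity structure of AM.

\appendix

We write $\kappa(y)=y-1-\log y\ge0$. For each $\delta>0$ there is $c_\delta$ with $|y-1|\le\delta+c_\delta\kappa(y)$. So for at most $N$ terms, $\sum\kappa(y_i)=o(N)$ implies $\sum|y_i-1|=o(N)$, and the same holds in expectation.

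\subsection{Proof of Lemma \ref{rot}}

The claim on $\|v\|^2$ follows from Chebyshev's inequality. So does $\log p(v|W)=-h(\zeta+Z)+o_P(d)$, since the negative log-density of each block of $\zeta+Z$ lies between a constant and a quadratic. It remains to show that $\log[p(v)/\phi(v)]=o_P(d)$, where $\phi$ is the $\mathcal N(0,(1+\beta)I)$ density.

The lower bound follows from $\E[\phi(v)/p(v)]\le1$ and Markov's inequality. For the upper bound, both laws are rotation invariant, so $p/\phi$ is the ratio of the two densities of $\|v\|^2$. Under $p$, and given $c+\zeta$, this variable is noncentral chi-square. For $d\ge3$ it has an independent $\chi^2_2$ summand, so its density is at most $1/2$. Under $\phi$, its density at $d(1+\beta)(1+o(1))$ is $e^{-o(d)}$ by Stirling's formula.

\subsection{Proof of Lemma \ref{red}}

Let $y_j=\E x_j^2$ and $d_i=\mmse(S_i|Y_1)$, omitting components with $\sigma_i=0$. We have $y_j/(1+b_j)\le\E X_j^2/\theta_C$ and $\sum b_j/(1+b_j)=NP/\theta_C+o(N)$. Hence
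\begin{equation}\label{chain}
\sum\log\frac{\sigma_i}{d_i}\le2I(x;Y_1)\le\sum\log(1+y_j)\le2NC-\sum\kappa\Bigl(\frac{1+y_j}{1+b_j}\Bigr)+o(N).
\end{equation}
This gives the bound on $J(0,1)$.

Over $0<d\le\sigma_i$, the function $d/\theta_S+\log(\sigma_i/d)$ is smallest at $\min(\sigma_i,\theta_S)$. For $i\in\cI$ it exceeds its minimum by $\kappa(d/\theta_S)$. By \eqref{chain} and $D_N(1)\to D^{opt}$, the sum of these functions at the $d_i$ is within $o(N)$ of the sum of the minima. Thus $\sum_\cI\kappa(d_i/\theta_S)=o(N)$. It follows that $m_s(0,1)=k+o(N)$ and
\[
I(s;Y_1)\ge\tfrac12\sum\nolimits_\cI\log(\sigma_i/d_i)=NC-o(N).
\]
Comparing with \eqref{chain} gives $\sum|y_j-b_j|=o(N)$ and $I(x;Y_1|s)=o(N)$.

Conditional mutual information is concave in the SNR, so $I(x;Y_\gamma|s)\le\gamma I(x;Y_1|s)=o(N)$. The components outside $\cI$ are independent of $s$, and therefore $\sum_{i\notin\cI}I(S_i;Y_\gamma)=o(N)$. For these components $\sigma_i-\mmse(S_i|Y_\gamma)\le2\theta_SI(S_i;Y_\gamma)$. This proves \eqref{gain}.

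\subsection{Proof of Lemma \ref{lin}}

By Lemma~\ref{red}, $\E\|x\|^2\le cN$ for a constant $c$. We have
\begin{equation}\label{ent}
2h(s|\cO_{t,u})\ge k\log2\pi e+2R_N-2J(t,u).
\end{equation}
The maximum-entropy bound gives $2h(s|\cO_{t,u})\le k\log\frac{2\pi e}{1+t}+(1+t)m_s-k$. Thus $\Delta\ge0$, and $\Delta(0,1)=o(N)$ by Lemma~\ref{red}. Proposition~\ref{der} gives
\begin{equation}\label{dDelta}
\partial_t\Delta=-\frac{\E\|(1+t)\Gamma_{ss}-I\|^2}{1+t},\qquad
\partial_u\Delta=m_x-(1+t)\,\E\|\Gamma_{sx}\|^2 .
\end{equation}
In particular $\Delta$ is nonincreasing in $t$.

Fix $0<\eta\le1/2$. For $t,u\le1$ we have $\Delta(t,u)\le\Delta(0,1)+2[m_s(t,u)-m_s(t,1)]$. Moreover,
\begin{align*}
\int_0^\eta[m_s(t,u)-m_s(t,1)]\,dt&=2[J(\eta,u)-J(\eta,1)]+2[J(0,1)-J(0,u)]\\
&\le cN(1-u).
\end{align*}
Averaging over $t\in[0,\eta]$, and then using \eqref{dDelta}, we get uniformly in $u\in[0,1]$
\begin{equation}\label{flat}
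\Delta(\eta,u)\le\frac{2cN(1-u)}\eta+o(N),\qquad
\int_\eta^{2\eta}\E\|(1+t)\Gamma_{ss}-I\|^2dt\le2\Delta(\eta,u).
\end{equation}

Let $H=\Gamma_{ss}^{-1/2}\Gamma_{sx}\Gamma_{xs}\Gamma_{ss}^{-1/2}$. Its nonzero eigenvalues are those of $\Gamma_{xs}\Gamma_{ss}^{-1}\Gamma_{sx}\preceq\Gamma_{xx}$, so $\|H\|\le\|\Gamma_{xx}\|$. Therefore
\begin{equation}\label{nu}
\nu-\partial_u\Delta=\E\tr[((1+t)\Gamma_{ss}-I)H]\le\sqrt{\E\|(1+t)\Gamma_{ss}-I\|^2\ \E\|\Gamma_{xx}\|^2}.
\end{equation}

Fix $L>1$ and let $w(u)=1/\max(1-u,e^{1-L})$. On $[0,1]$ we have $\int w=L$, $\int(1-u)w\le1$ and $\int(1-u)w^2\le L$. Average \eqref{nu} under the probability measure $w(u)\,du\,dt/(\eta L)$ on $[0,1]\times[\eta,2\eta]$. Since $w$ is nondecreasing and $\Delta\ge0$, integration by parts gives
\[
\int_0^1w\,\partial_u\Delta\,du\le w(1)\,\Delta(t,1)=o(N).
\]
Proposition~\ref{der} gives $\int_0^1\E\|\Gamma_{xx}\|^2du\le cN$. By Cauchy--Schwarz and \eqref{flat}, the mean of $\nu$ is at most
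\[
\frac1{\eta L}\Bigl(\frac{4cNL}\eta+o(N)\Bigr)^{1/2}(\eta cN)^{1/2}+o(N)=\frac{2cN}{\eta\sqrt L}+o(N).
\]
The mean of $1-u$ is at most $1/L$, and by \eqref{flat} the mean of $\Delta$ is at most $2cN/(\eta L)+o(N)$. So some point has $t\le2\eta$ and $(\nu+\Delta)/N+1-u=O(1/(\eta\sqrt L))+o(1)$. Let $\eta\to0$ and $L=\eta^{-4}$, slowly enough as $N\to\infty$.

\subsection{Proof of Lemma \ref{post}}

Write $\cO=\cO_{t_N,u_N}$, and let $\hat s,\hat x,\Gamma$ be the conditional means and covariance given $\cO$. The values $\nu,\Delta,J,m_s$ are taken at the same point. Then $x-\hat x=A(s-\hat s)+e$, where $e$ is conditionally centered and uncorrelated with $s$, and $\E\|e\|^2=\nu$. The observation between times $u_N$ and $\gamma$ amounts to $V=\sqrt\varepsilon\,x+Z'$, with $Z'$ standard Gaussian and independent of $(s,x,\cO)$. The posterior given $(\cO,V)$ is the posterior given $\cO_{t_N,\gamma}$.

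Put $G=\sqrt\varepsilon K^{1/2}A^T$, so that $GG^T=I-K$, and let
\[
z=K^{-1/2}(s-\hat s)-G(V-\sqrt\varepsilon\,\hat x)=K^{1/2}(s-\hat s)-G(\sqrt\varepsilon\,e+Z').
\]
The second form gives
\begin{equation}\label{z1}
\E\|z\|^2\le k+\E\tr K(\Gamma_{ss}-I)+\varepsilon\nu .
\end{equation}
For each value of $\cO$, the Gaussian bound and the tangent bound for $\log\det$ at $I+\varepsilon AA^T$ show that twice the information in $V$ about $s$ is at most
\[
\log\det(I+\varepsilon\Gamma_{xx})\le-\log\det K+\tr(I-K)(\Gamma_{ss}-I)+\varepsilon\tr\Cov(e|\cO).
\]
In the entropy of the first form of $z$, the Jacobian cancels the term $\log\det K$. Hence
\begin{equation}\label{z2}
2h(z|\cO,V)\ge2h(s|\cO)-\E\tr(I-K)(\Gamma_{ss}-I)-\varepsilon\nu .
\end{equation}

Let $\Sigma=\Cov(z|\cO,V)$. Combining \eqref{ent}, \eqref{z1}, \eqref{z2} and the maximum-entropy bound,
\begin{align*}
\E[\tr\Sigma-k-\log\det\Sigma]&\le m_s-k+2(J-R_N)+2\varepsilon\nu\\
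&\le\Delta+kt_N+2\varepsilon\nu=o(N).
\end{align*}
Thus $\E\|\Sigma-I\|_1=o(N)$.

Given $(\cO,V)$, the vector $(s,x)$ equals a known vector plus $Tz+(0,e)$, where $T=\binom IAK^{1/2}$. Here $TT^T=\Gamma^\circ$ and $T^TT\preceq\max(1,1/\varepsilon)I$, so $T$ is bounded. The covariance $\Gamma(t_N,\gamma)$ is $T\Sigma T^T$ plus terms involving $e$. By Cauchy--Schwarz these terms have expected nuclear norm $O(\sqrt{N\nu}+\nu)=o(N)$.

\subsection{Proof of Lemma \ref{var}}

Write $\cO_{t_N,\gamma}=(U,\sqrt\gamma\,Y)$, with $Y=\sqrt\gamma x+Z$, and now let $\Gamma=\Gamma(t_N,\gamma)$. For $v\in\{s,x\}$ define the bounded matrices
\[
M^\circ=\sqrt\gamma\,\Pi\Gamma^\circ_{vx}Q_r(\Lambda_x),\qquad M=\E[M^\circ|U,Y].
\]

We first show that $M$ is close to $M^\circ$ and has a small gradient. Since $\Gamma$ is a function of $(U,Y)$, Lemma~\ref{post} gives $\E\|\Gamma^\circ-\E[\Gamma^\circ|U,Y]\|_1=o(N)$. These matrices are bounded, so the same estimate holds for the squared Frobenius norm. The matrix $M^\circ$ is a fixed polynomial in $\Pi$ and the blocks of $\Gamma^\circ$. Such a polynomial is Frobenius-Lipschitz on bounded matrices, with a dimension-free constant. Hence $\E\|M^\circ-M\|^2=o(N)$.

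Next, $M^\circ$ is a function of $U$ and of
\[
u_Nx+\mathsf B'_{u_N}=\frac{u_N}{\sqrt\gamma}\,Y+\sqrt{\frac{u_N\varepsilon}\gamma}\;\Xi,
\]
where the normalized Brownian bridge $\Xi$ is standard Gaussian and independent of $(U,Y)$. So $M$ is smooth in $Y$ with bounded derivatives, and $\partial_jM=\sqrt{u_N/\varepsilon}\;\E[M^\circ\Xi_j|U,Y]$. Bessel's inequality gives
\begin{equation}\label{grad}
\sum_j\E\|\partial_jM\|^2\le\frac{u_N}\varepsilon\,\E\|M^\circ-M\|^2=o(N).
\end{equation}

Let $e^{-\Phi}$ be the density of $Y$ given $U$, and let $\hat v=\E[v|U,Y]$. Differentiating in $Y$,
\[
\nabla\Phi=\E[Z|U,Y],\qquad\nabla^2\Phi=I-\gamma\Gamma_{xx},\qquad\nabla\hat v=\sqrt\gamma\,\Gamma_{vx}.
\]
The first two have moments of all orders, which justifies the following integrations by parts. For a row $w$ of $M$ put $\delta w=w\cdot\nabla\Phi-\dv w$, and let $\varphi$ be the corresponding coordinate of $\Pi\hat v$. Then
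\[
\E[\varphi\,\delta w]=\E[\nabla\varphi\cdot w],\qquad
\E(\delta w)^2=\E\Bigl[w^T\nabla^2\Phi\,w+\sum_{i,j}\partial_iw_j\,\partial_jw_i\Bigr].
\]
Sum the inequality $\E\varphi^2\ge2\E[\varphi\,\delta w]-\E(\delta w)^2$ over the rows, and use \eqref{grad}:
\[
\E\|\Pi\hat v\|^2\ge2\sqrt\gamma\,\E\tr(\Pi\Gamma_{vx}M^T)-\E\tr M(I-\gamma\Gamma_{xx})M^T-o(N).
\]
Replacing $\Gamma$ by $\Gamma^\circ$, and then $M$ by $M^\circ$, costs $o(N)$. We have $2Q_r(\ell)-(1-\ell)Q_r(\ell)^2=Q_{2r}(\ell)$ and $\E\|\Pi v\|^2=\E\tr\Pi\Gamma_{vv}+\E\|\Pi\hat v\|^2$. Therefore
\[
\E\|\Pi v\|^2\ge\E\tr\Pi\bigl[\Gamma^\circ_{vv}+\gamma\Gamma^\circ_{vx}Q_{2r}(\Lambda_x)\Gamma^\circ_{xv}\bigr]-o(N).
\]
The bracket equals $\gamma^{-1}\Lambda_xQ_{2r+1}(\Lambda_x)$ for $v=x$, and $KQ_{2r+1}(\Lambda_s)$ for $v=s$.

\subsection{Proof of Lemma \ref{low}}

Let $c(u)=\beta/(1+u\beta)$ and $\omega(t,u)=nc(u)-m_x(t,u)$. Linear estimation shows that $\omega\ge0$. Since $J(t,0)=\frac k2\log(1+t)$ and $J(t,1)\ge J(0,1)$, the hypothesis gives $\int_0^1\omega\,du\le kt+o(k)$. By Proposition~\ref{der}, $\E\|\Gamma_{xx}-cI\|^2=\partial_u\omega+2c\omega$. Integrating against $1-u$, we get uniformly in $t$
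\begin{equation}\label{flatx}
(1-\gamma)\int_0^\gamma\E\|\Gamma_{xx}-cI\|^2du\le(1+2\beta)(kt+o(k)).
\end{equation}

Let $H=\Gamma_{xx}^{-1/2}\Gamma_{xs}\Gamma_{sx}\Gamma_{xx}^{-1/2}$, using pseudo-inverses. As before, $\tr H\le\tr\Gamma_{ss}$ and $\|H\|\le\|\Gamma_{ss}\|$. So
\[
\|\Gamma_{sx}\|^2=\tr\Gamma_{xx}H\le c\tr\Gamma_{ss}+\|\Gamma_{xx}-cI\|\,\|\Gamma_{ss}\|.
\]
Integrate $\partial_u[(1+u\beta)m_s]$ from $m_s(t,0)=k/(1+t)$, and use $m_s(0,\gamma)\ge m_s(t,\gamma)$:
\[
(1+\gamma\beta)\,m_s(0,\gamma)\ge k(1-t)-(1+\beta)\int_0^\gamma\sqrt{\E\|\Gamma_{xx}-cI\|^2\ \E\|\Gamma_{ss}\|^2}\,du .
\]
Average this under $dt/(Lt)$ on $[e^{-L},1]$. The mean of $t$ is at most $1/L$. By Cauchy--Schwarz, \eqref{flatx} and $\int_0^1\E\|\Gamma_{ss}\|^2dt\le k$, the mean of the integral is $O(k/\sqrt L)+o(k)$. Let $k\to\infty$ and then $L\to\infty$.

\begin{thebibliography}{99}

\bibitem{Barbier} J.~Barbier. Overlap matrix concentration in optimal Bayesian inference. \emph{Information and Inference}, 10, 2021.

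\bibitem{BS} R.~Bustin and S.~Shamai. MMSE of ``bad'' codes. arXiv:1106.1017, 2011.

\bibitem{CBG} Y.~Chen, H.~Boche, and M.~Geitz. Lossy source coding with broadcast side information. arXiv:2601.07797, 2026.

\bibitem{Cuff} P.~Cuff. Distributed channel synthesis. \emph{IEEE Trans. Info. Theory}, 59:7071--7096, 2013.

\bibitem{Eldan} R.~Eldan. Thin shell implies spectral gap up to polylog via a stochastic localization scheme. \emph{Geom. Funct. Anal.}, 23:532--569, 2013.

\bibitem{Goblick} T.~J. Goblick. Theoretical limitations on the transmission of data from analog sources. \emph{IEEE Trans. Info. Theory}, 11:558--567, 1965.

\bibitem{GSV} D.~Guo, S.~Shamai, and S.~Verd\'u. Mutual information and minimum mean-square error in Gaussian channels. \emph{IEEE Trans. Info. Theory}, 51:1261--1282, 2005.

\bibitem{HS} B.~Helffer and J.~Sj\"ostrand. On the correlation for Kac-like models in the convex case. \emph{J. Stat. Phys.}, 74:349--409, 1994.

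\bibitem{KZ} Y.~Kochman and R.~Zamir. Analog matching of colored sources to colored channels. arXiv:1005.4853, 2010.

\bibitem{KT} E.~K\"oken and E.~Tuncel. On robustness of hybrid digital/analog source-channel coding with bandwidth mismatch. \emph{IEEE Trans. Info. Theory}, 61, 2015.

\bibitem{MOA} A.~W. Marshall, I.~Olkin, and B.~C. Arnold. \emph{Inequalities: Theory of Majorization and Its Applications}. Springer, 2nd edition, 2011.

\bibitem{MP} U.~Mittal and N.~Phamdo. Hybrid digital-analog (HDA) joint source-channel codes for broadcasting and robust communications. \emph{IEEE Trans. Info. Theory}, 48:1082--1102, 2002.

\bibitem{Ozarow} L.~Ozarow. On a source-coding problem with two channels and three receivers. \emph{Bell Syst. Tech. J.}, 59:1909--1921, 1980.

\bibitem{PP} M.~Payar\'o and D.~P. Palomar. Hessian and concavity of mutual information, differential entropy, and entropy power in linear vector Gaussian channels. \emph{IEEE Trans. Info. Theory}, 55:3613--3628, 2009.

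\bibitem{PPR} V.~M. Prabhakaran, R.~Puri, and K.~Ramchandran. Hybrid digital-analog codes for source-channel broadcast of Gaussian sources over Gaussian channels. arXiv:1101.5207, 2011.

\bibitem{RFZ} Z.~Reznic, M.~Feder, and R.~Zamir. Distortion bounds for broadcasting with bandwidth expansion. \emph{IEEE Trans. Info. Theory}, 52:3778--3788, 2006.

\bibitem{SVZ} S.~Shamai, S.~Verd\'u, and R.~Zamir. Systematic lossy source/channel coding. \emph{IEEE Trans. Info. Theory}, 44:564--579, 1998.

\bibitem{Shannon} C.~E. Shannon. Certain results in coding theory for noisy channels. \emph{Information and Control}, 1:6--25, 1957.

\bibitem{TDS} C.~Tian, S.~Diggavi, and S.~Shamai. Approximate characterizations for the Gaussian source broadcast distortion region. \emph{IEEE Trans. Info. Theory}, 57:124--136, 2011.

\bibitem{TS} C.~Tian and S.~Shamai. Sending Gaussian source on bandwidth-mismatched Gaussian channel with improved robustness. In \emph{Proc. ISIT}, 2011.

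\bibitem{Wyner} A.~D. Wyner. The rate-distortion function for source coding with side information at the decoder II: General sources. \emph{Information and Control}, 38:60--80, 1978.

\bibitem{YLL} L.~Yu, H.~Li, and W.~Li. Comments on ``Approximate characterizations for the Gaussian source broadcast distortion region''. arXiv:1607.08292, 2016.

\bibitem{ZT} L.~Zheng and D.~N.~C. Tse. Communication on the Grassmann manifold: A geometric approach to the noncoherent multiple-antenna channel. \emph{IEEE Trans. Info. Theory}, 48:359--383, 2002.

\end{thebibliography}
\end{document}
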